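\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DoF}{\mathrm{DoF}}

\begin{document}

\title{A Short Proof of the Channel Diversity Bound for Vector Space Interference Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study vector space interference alignment over the $K$-user interference channel with channel diversity $L$. Li and \"Ozg\"ur proved that for $K\ge4$ such schemes fall short of $K/2$ degrees of freedom by a fraction of at least $1/(11\sqrt L)$. We give a short, self-contained proof of this theorem. It selects a subspace that expands least under the cross channels, following Petridis's proof of Pl\"unnecke's inequality, and it needs neither the sparsity nor the alignment width estimates of the original proof. The same argument covers block fading and gives a stronger bound: for fixed $K$, the gap is at least of order $L^{-1/N}$, where $N=(K-1)(K-2)-1$. This is the order achieved by the scheme of Cadambe and Jafar.
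\end{abstract}

\begin{IEEEkeywords}
Interference alignment, degrees of freedom, channel diversity, Pl\"unnecke's inequality.
\end{IEEEkeywords}

\section{Introduction}

Interference alignment lets many users share a channel by making their signals overlap wherever they are unwanted. Cadambe and Jafar~\cite{CJ} showed that linear precoding can in this way approach $K/2$ sum degrees of freedom over the fading $K$-user interference channel. Their scheme codes across a very large number $L$ of channel realizations, whereas a physical channel supplies only a limited number. It is therefore natural to write the best performance of vector space schemes as
\[
\DoF=\frac K2(1-\epsilon)
\]
and to ask how small the gap $\epsilon$ can be for a given $L$.

For three users, Bresler and Tse~\cite{BT} determined the gap exactly; it has order $1/L$. For $K\ge4$, the main theorem of Li and \"Ozg\"ur~\cite[Theorem 1]{LO} states that under fast fading
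\begin{equation}\label{eq:LO1}
\epsilon\ge\frac1{11\sqrt L}.
\end{equation}
A second argument gives them the same bound for block fading, with $20$ in place of $11$. A third, considerably longer, gives
\begin{equation}\label{eq:LO3}
\epsilon\ge2^{-17}\min\left\{\frac1{\sqrt[4]L},\,\frac{2^{(K-2)(K-3)/4}}{\sqrt L}\right\}.
\end{equation}

In this paper, we obtain all three results from one short argument, which uses only the dimension formula for subspaces and the fact that a nonzero polynomial is nonzero almost everywhere. It shows that for all $K\ge3$,
\begin{equation}\label{eq:new}
\epsilon\ge\frac1{3(2K-3)\sqrt[N]{N!\,L}},\qquad N=(K-1)(K-2)-1.
\end{equation}
For comparison, under fast fading the scheme of~\cite{CJ} achieves $\epsilon\le CN/\sqrt[N]{L/2}$ for a constant $C$ and all sufficiently large $L$; see~\cite[Eq.~(2)]{LO}. The exponent of $L$ in \eqref{eq:new} is thus optimal for every $K$. Finding this exponent was left open in~\cite{LO}.

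\subsection{Related Work}

The closest work is~\cite{LO}, and we know of no other proof of \eqref{eq:LO1}. That proof shows that a signal space is nearly invariant under two diagonal matrices. It contracts the space repeatedly along one matrix and extends it repeatedly along the other, which traps a large grid of vectors in a small subspace. The grid vectors can be dependent when they have many zero entries. The proof therefore also develops a notion of sparsity for subspaces, bounds it by a second use of the decoding conditions, and balances it against the two side lengths of the grid.

We keep two elementary ingredients from~\cite{LO}. Lemma~\ref{lem:reduce} below is a dimension count in the spirit of their Lemma~1, and Lemma~\ref{lem:span} is a form of the generic independence of monomials in their Lemmas~3 and~6, which also underlies~\cite{CJ}. A single extremal choice of subspace replaces the contractions and extensions. Sparsity is not needed because we never count independent grid vectors. Instead, we write the direct channel as a polynomial in the cross channels.

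The extremal choice comes from additive combinatorics. Lemma~\ref{lem:growth} is a version for subspaces of Pl\"unnecke's inequality~\cite{Plu}, and its proof is that of Petridis~\cite{Pet}. Lecouvey~\cite{Lec} carried Petridis's argument over to dimensions in fields and associative algebras. We phrase it through a submodular function, as in Hamidoune's connectivity method (see~\cite{BL} for a linear version). We claim no novelty for this lemma, and prove it in full. Sumset inequalities were applied to interference channels by Etkin and Ordentlich~\cite{EO}, in the different setting of constant rational gains. Our contribution is the reduction of the finite diversity problem to Lemma~\ref{lem:growth}.

\section{Problem Formulation}

\subsection{Notation}

Let $\cG$ be a finite nonempty family of commuting matrices. A \emph{monomial of degree $n$} in $\cG$ is a product of exactly $n$ of its members, with repetition allowed. For a subspace $Z$, let $\cG^nZ$ be the sum of the subspaces $\bM Z$ over all monomials $\bM$ of degree $n$. Thus
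\[
\cG^0Z=Z,\qquad \cG Z=\sum_{\bG\in\cG}\bG Z,\qquad \cG^{n+1}Z=\cG(\cG^nZ).
\]
Throughout, $K\ge3$ and $N=(K-1)(K-2)-1$.

\subsection{Channel Model}

We use the model of~\cite{LO}. Communication takes place over $L$ coherence periods, each of length $T$. The case $T=1$ is called fast fading, and the general case block fading. Receiver $i$ observes
\[
\mathbf y_i=\sum_{j=1}^K\bH_{ij}\mathbf x_j+\mathbf z_i,\qquad
\bH_{ij}=\mathrm{diag}\bigl(h_{ij}^{(1)},\dots,h_{ij}^{(L)}\bigr)\otimes\mathbf I_T,
\]
where $\mathbf x_j\in\mathbb R^{TL}$ is sent by transmitter $j$ and $\mathbf z_i$ is Gaussian noise. The $K^2L$ coefficients $h_{ij}^{(\ell)}$ have an arbitrary joint density. They are almost surely nonzero, and we assume this from now on. Each $\bH_{ij}$ is then an invertible element of the $L$-dimensional commutative algebra
\[
\cA=\bigl\{\mathrm{diag}(a_1,\dots,a_L)\otimes\mathbf I_T:\ a_1,\dots,a_L\in\mathbb R\bigr\}.
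\]

\subsection{Vector Space Schemes and Degrees of Freedom}

A \emph{scheme} consists of signal spaces $V_1,\dots,V_K\subseteq\mathbb R^{TL}$ of a common dimension $D$, which may depend on the channel, and which satisfy the \emph{decoding conditions}
\begin{equation}\label{eq:dec}
\bH_{ii}V_i\cap J_i=\{0\},\qquad\text{where } J_i=\sum_{j\ne i}\bH_{ij}V_j,\qquad i=1,\dots,K.
\end{equation}
The quantity $\DoF$ is the largest value of $KD/(TL)$ over all schemes. We define the \emph{gap} $\epsilon$ of a scheme by $D=(1-\epsilon)TL/2$. Since $\bH_{11}V_1\cap\bH_{12}V_2=\{0\}$, we have $\epsilon\ge0$.

\section{Main Result}

Our first statement is the main theorem of~\cite{LO}, with the constant $11$ replaced by $10$.

\begin{thm}\label{thm:fast}
Let $K\ge4$ and $T=1$. Then almost surely
\[
\DoF\le\frac K2\left(1-\frac1{10\sqrt L}\right).
\]
\end{thm}

The second is its block fading version~\cite[Theorem 2]{LO}, with $20$ replaced by $15$.

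\begin{thm}\label{thm:block}
Let $K\ge4$ and $T\ge1$. Then almost surely
\[
\DoF\le\frac K2\left(1-\frac1{15\sqrt L}\right).
\]
\end{thm}

The third gives the optimal exponent. Its last assertion implies \eqref{eq:LO3}, which is~\cite[Theorem 3]{LO}.

\begin{thm}\label{thm:sharp}
Let $K\ge3$ and $T\ge1$. Then almost surely
\[
\DoF\le\frac K2\left(1-\frac1{3(2K-3)\sqrt[N]{N!\,L}}\right).
\]
For every $K\ge4$, the bound also holds with the denominator $40\sqrt[5]L$.
\end{thm}

Section~\ref{sec:linalg} reduces the decoding conditions to a question about one subspace. Section~\ref{sec:bound} answers that question and deduces the three theorems.

\section{A Linear Algebra Problem}\label{sec:linalg}

We normalize the channels by the links to and from user $1$. Define
\[
\bG_{ij}=\bH_{i1}^{-1}\bH_{ij}\bH_{1j}^{-1}\in\cA,\qquad 2\le i,j\le K,
\]
and let $\cG$ be the family of the $N+1$ normalized cross channels $\bG_{ij}$, $i\ne j$.

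\subsection{A Subspace with Small Expansion}

When $\epsilon$ is small, each interfering signal nearly fills the interference space of a receiver. The interfering signals at receiver $1$ therefore have a large common part, and the cross channels cannot enlarge this part by much.

\begin{lem}[Expansion requirement]\label{lem:reduce}
Given a scheme with gap $\epsilon$, put $x=(2K-3)\epsilon$ and $U=\bigcap_{j=2}^K\bH_{1j}V_j$. Then
\[
\dim U\ge(1-x)\frac{TL}2,\qquad
\dim\cG U\le(1+x)\frac{TL}2,\qquad
\bG_{22}U\cap\bG_{23}U=\{0\}.
\]
\end{lem}

\begin{IEEEproof}
Let $s=TL-2D=\epsilon TL$. By \eqref{eq:dec}, $\dim J_i\le D+s$ for every $i$. Each of the $K-1$ spaces defining $U$ has dimension $D$ and has codimension at most $s$ in $J_1$. Hence $\dim U\ge D-(K-2)s=(1-x)TL/2$.

For all $i,j\ge2$, the definition of $U$ gives
\begin{equation}\label{eq:incl}
\bG_{ij}U\subseteq\bH_{i1}^{-1}\bH_{ij}V_j.
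\end{equation}
Thus $\cG U\subseteq\sum_{i=2}^K\bH_{i1}^{-1}J_i$. Each summand contains $V_1$ with codimension at most $s$, so $\dim\cG U\le D+(K-1)s=(1+x)TL/2$. The last assertion follows from \eqref{eq:incl} and the decoding condition at receiver $2$.
\end{IEEEproof}

\subsection{Spanning Condition}

The randomness of the channel is used to show that the monomials of a given degree span $\cA$ as soon as there are enough of them.

\begin{lem}[Spanning by monomials]\label{lem:span}
If $\binom{n+N}{N}\ge L$, then almost surely the monomials of degree $n$ in $\cG$ span $\cA$.
\end{lem}

\begin{IEEEproof}
There are $\binom{n+N}{N}$ monomials of degree $n$ in $N+1$ variables. Choose distinct ones $m_1,\dots,m_L$. Let $\mathbf g^{(\ell)}$ list the values $h_{ij}^{(\ell)}/(h_{i1}^{(\ell)}h_{1j}^{(\ell)})$ taken by the members of $\cG$ in period $\ell$. It is enough to show that
\[
\det\bigl[m_k(\mathbf g^{(\ell)})\bigr]_{\ell,k=1}^L\ne0
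\]
almost surely. If all $h_{i1}^{(\ell)}$ and $h_{1j}^{(\ell)}$ are set to $1$, the entries of $\mathbf g^{(1)},\dots,\mathbf g^{(L)}$ become distinct variables. The $L!$ terms of the determinant are then distinct monomials and cannot cancel. So the determinant is a nonzero rational function of the channel coefficients, and its zero set has Lebesgue measure zero.
\end{IEEEproof}

\section{Lower Bound on Channel Diversity}\label{sec:bound}

\subsection{Proof Intuition}

By Lemma~\ref{lem:span}, both $\bG_{22}$ and $\bG_{23}$ are linear combinations of monomials of degree $n$ in $\cG$. For any subspace $X\subseteq U$, the space $\cG^nX$ therefore contains $\bG_{22}X$ and $\bG_{23}X$, and decoding forces these two copies of $X$ to be independent. So $n$ applications of $\cG$ at least double the dimension of \emph{every} subspace of $U$.

On the other hand, one application of $\cG$ multiplies the dimension of $U$ by at most about $1+2x$. If some nonzero subspace of $U$ keeps to this rate for $n$ steps, then $x$ must be at least of order $1/n$. The next lemma provides such a subspace. Its dimension and its support play no role.

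\subsection{Repeated Expansion}

\begin{lem}[Pl\"unnecke's inequality for subspaces; cf.~\cite{Pet,Lec}]\label{lem:growth}
Let $\cG$ be a finite nonempty family of commuting invertible matrices, and let $U$ be a nonzero subspace. There is a nonzero subspace $X\subseteq U$ such that
\[
\dim\cG^nX\le\left(\frac{\dim\cG U}{\dim U}\right)^n\dim X\qquad\text{for all }n\ge0.
\]
\end{lem}

\begin{IEEEproof}
Choose a nonzero subspace $X\subseteq U$ minimizing the ratio $\rho=\dim\cG X/\dim X$, which takes only finitely many values. Then $\rho\le\dim\cG U/\dim U$. For any subspace $Z$, put
\[
f(Z)=\dim\cG Z-\rho\dim Z.
\]
Since $\cG(Y+Z)=\cG Y+\cG Z$ and $\cG(Y\cap Z)\subseteq\cG Y\cap\cG Z$, the dimension formula gives
\begin{equation}\label{eq:submod}
f(Y+Z)\le f(Y)+f(Z)-f(Y\cap Z).
\end{equation}
By the choice of $X$, the function $f$ vanishes at $X$ and is nonnegative on all subspaces of $X$. A monomial $\bM$ is invertible and commutes with $\cG$, so $f(\bM Z)=f(Z)$ for all $Z$. Hence $f$ also vanishes at $\bM X$ and is nonnegative on all subspaces of $\bM X$. Taking $Y=\bM X$ in \eqref{eq:submod}, we get
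\[
f(\bM X+Z)\le f(Z)\qquad\text{for every subspace }Z.
\]
The space $\cG^kX$ is obtained from $\{0\}$ by adding spaces of the form $\bM X$ one at a time, so $f(\cG^kX)\le0$. This says that $\dim\cG^{k+1}X\le\rho\dim\cG^kX$ for all $k\ge0$, and the lemma follows.
\end{IEEEproof}

\subsection{Proof of Theorems~\ref{thm:fast}--\ref{thm:sharp}}

All three theorems are numerical consequences of the following one.

\begin{thm}\label{thm:core}
Let $K\ge3$ and $T\ge1$, and let $n\ge1$ be an integer with $\binom{n+N}{N}\ge L$. Almost surely, every scheme has gap
\[
\epsilon\ge\frac1{3(2K-3)n}.
\]
\end{thm}

\begin{IEEEproof}
Fix a channel for which the conclusion of Lemma~\ref{lem:span} holds. Suppose that some scheme has $x=(2K-3)\epsilon<1/(3n)$. The space $U$ of Lemma~\ref{lem:reduce} is then nonzero; let $X\subseteq U$ be given by Lemma~\ref{lem:growth}. The spaces $\bG_{22}X$ and $\bG_{23}X$ lie in $\cG^nX$ by Lemma~\ref{lem:span}, and they meet only in $0$ by Lemma~\ref{lem:reduce}. Therefore
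\[
2\le\frac{\dim\cG^nX}{\dim X}\le\left(\frac{1+x}{1-x}\right)^n\le\frac{1+nx}{1-nx}<2,
\]
a contradiction. The third inequality follows by comparing terms in the series $\ln\frac{1+t}{1-t}=2(t+t^3/3+t^5/5+\cdots)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:fast}--\ref{thm:sharp}]
Take $n=\lfloor\sqrt[N]{N!\,L}\rfloor$. Then $\binom{n+N}{N}\ge(n+1)^N/N!>L$, and Theorem~\ref{thm:core} gives \eqref{eq:new}, the first assertion of Theorem~\ref{thm:sharp}.

Now let $K\ge4$. Deleting all but four users preserves both \eqref{eq:dec} and the gap, so we may take $K=4$ and $N=5$. Then \eqref{eq:new} reads
\begin{equation}\label{eq:five}
\epsilon^5\ge\frac1{15^5\cdot120\,L}>\frac1{10^8L}.
\end{equation}
Since $10^8<40^5$, this completes Theorem~\ref{thm:sharp}.

If $T=1$, then $\epsilon L=L-2D$ is an integer, and it is positive by \eqref{eq:five}. Thus $\epsilon^3\ge L^{-3}$. Multiplying by \eqref{eq:five} gives $\epsilon^8>10^{-8}L^{-4}$, which proves Theorem~\ref{thm:fast}.

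For general $T$, take $n=\lfloor\sqrt L\rfloor$ instead. Then $\binom{n+5}5\ge\binom{n+3}3\ge(n+1)^2>L$, so Theorem~\ref{thm:core} gives $\epsilon\ge1/(15n)\ge1/(15\sqrt L)$. This proves Theorem~\ref{thm:block}.
\end{IEEEproof}

\section{Conclusion}

The channel diversity bounds of Li and \"Ozg\"ur follow from one comparison. Alignment yields a subspace that grows slowly under the cross channels, while decoding forces its dimension to double once the monomials in those channels span $\cA$. Together with the scheme of Cadambe and Jafar, this shows that under fast fading the optimal gap has order $L^{-1/N}$ for every fixed $K\ge3$.

Taking $n=N$ in Theorem~\ref{thm:core} also shows that a gap below $1/(6K^3)$ requires $L>\binom{2N}{N}\ge2^N$, which is exponential in $K^2$. We have not determined the best dependence of the constants on $K$. In particular, our bounds do not decide how much diversity is needed to reach a fixed fraction of $K/2$ degrees of freedom as $K$ grows.

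\end{document}
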